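\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\aff}{aff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Listing rich hyperplanes in nearly optimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\R^d$, a hyperplane is \emph{$k$-rich} if it contains at least $k$ of them, and \emph{$\beta$-nondegenerate} if none of its proper subflats holds more than a $\beta$ fraction of its points. Elekes and T\'oth proved that for small $\beta$ there are $O\left(n^d/k^{d+1}+n^{d-1}/k^{d-1}\right)$ such hyperplanes. The known algorithms for finding rich hyperplanes are polynomially slower than this: up to logarithms, that of Guibas, Overmars and Robert takes time $n^d/k^{d-1}$, and random sampling takes time $(n/k)^d$.

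We close this gap in every dimension $d\geq 3$ and for all $n$ and $k$. Our randomized algorithm runs within a polylogarithmic factor of the Elekes--T\'oth bound. Its output contains every $k$-rich $\beta$-nondegenerate hyperplane, and only $(1-\varepsilon)k$-rich hyperplanes. If the hyperplanes are to be reported together with their points, we obtain a nearly optimal algorithm with no $\varepsilon$ at all.

As a consequence, the exact fitting problem can be approximated within $1-\varepsilon$ faster than by random sampling, by a factor of about $\min\{k,n/k\}$. Moreover, a hyperplane through an $\alpha$ fraction of a large point set can be found in time about $\alpha^{-(d+1)/2}$ if its own points are in general position, whatever the other points are. RANSAC needs $\alpha^{-d}$ trials.
\end{abstract}

\section{Introduction}
\subsection{Counting and finding rich hyperplanes}
Let $P$ be a set of $n$ points in $\R^d$. For a flat $F$ we write $w(F)=|F\cap P|$, and we call $F$ \emph{$k$-rich} if $w(F)\geq k$. The Szemer\'edi--Trotter theorem \cite{ST} says that for $k\geq 2$ there are $O(n^2/k^3+n/k)$ $k$-rich lines. When $d\geq 3$, one rich line already lies in infinitely many rich hyperplanes, so hyperplanes that owe their points to a smaller flat have to be set aside.

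\begin{definition}
Let $0<\beta<1$. A flat $F$ of positive dimension is \emph{$\beta$-nondegenerate} with respect to $P$ if $w(F')\leq\beta w(F)$ for every flat $F'\subsetneq F$.
\end{definition}

Elekes and T\'oth \cite{ET} proved that if $\beta$ is small enough in terms of $d$, then the number of $k$-rich $\beta$-nondegenerate hyperplanes is at most a constant times
\begin{equation}\label{eq:ET}
E(n,k):=\frac{n^d}{k^{d+1}}+\frac{n^{d-1}}{k^{d-1}},
\end{equation}
and that this is sharp.

This paper is about the time needed to find these hyperplanes. The problem goes back to Guibas, Overmars and Robert \cite{GOR}, who called the search for a richest hyperplane the \emph{exact fitting problem}. If the optimum is $k$, their running time is
\begin{equation}\label{eq:GOR}
O\left(\min\left\{\frac{n^d}{k^{d-1}}\log\frac nk,\ n^d\right\}\right).
\end{equation}
Finding rich lines and hyperplanes is a basic step in algorithms for point covering \cite{ABDN,CHKX}. It is also the noiseless case of fitting a linear model to data with outliers. The standard method there is RANSAC \cite{FB}, which tries hyperplanes through random $d$-tuples of points, and needs about
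\begin{equation}\label{eq:ransac}
(n/k)^d
\end{equation}
trials to hit a given nondegenerate hyperplane with $k$ points (see \cite{AW}).

In the plane, Chen, Huang, Kanj and Xia \cite{CHKX} improved on \eqref{eq:GOR} by combining random sampling with the Szemer\'edi--Trotter theorem. They list all $k$-rich lines in time $n+n^2/k^2$, up to logarithmic factors, and they prove that their algorithm is optimal for $k=\Omega(\sqrt{n\log n})$. This leaves open the complexity of the problem in higher dimensions. Note that sampling uniformly random tuples cannot reach \eqref{eq:ET}, since \eqref{eq:ransac} is larger by a factor of order $\min\{k,n/k\}$.

\subsection{Model of computation}
We use a real RAM with access to uniform random numbers in $[0,1]$. The points of $P$ are distinct and are given in an array, so an algorithm need not read all of them. Flats are stored in a canonical form, such as reduced row echelon form, so that equal flats can be identified by sorting.

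The parameters $d,\beta,\varepsilon$ are fixed, and implicit constants may depend on them. The notation $\tO(\cdot)$ hides a factor $\log^{O(1)}n$. \emph{With high probability} means with probability at least $1-n^{-c}$, for any constant $c$ chosen in advance.

\subsection{Our results}
\subsubsection{Listing rich hyperplanes}
We first record the lower bound, in a form that covers every $\beta$ and the whole range of $k$.

\begin{prop}\label{prop:lower}
For $d\geq 3$ and $0<\beta<1$ there is $c>0$ such that, whenever $1/c\leq k\leq cn$, some set of $n$ points in $\R^d$ has at least $cE(n,k)$ hyperplanes that are $k$-rich and $\beta$-nondegenerate.
\end{prop}

Thus writing these hyperplanes down takes time $\Omega(E(n,k))$ in the worst case, and writing them down with their points takes time $\Omega(kE(n,k))$. Our main result matches the first of these bounds.

\begin{theorem}\label{thm:main}
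Fix $d\geq 3$ and $\beta,\varepsilon\in(0,1)$. There is a randomized algorithm which, given $n$ points in $\R^d$ and $d\leq k\leq n$, outputs a list of hyperplanes in time
$$\tO\left(\frac{n^d}{k^{d+1}}+\frac{n^{d-1}}{k^{d-1}}\right).$$
With high probability, every $k$-rich $\beta$-nondegenerate hyperplane is on the list, and every hyperplane on the list is $(1-\varepsilon)k$-rich.
\end{theorem}

The second bound can be matched with no error in the richness.

\begin{theorem}\label{thm:exact}
Fix $d\geq 3$ and $\beta\in(0,1)$. There is a randomized algorithm which, given $n$ points in $\R^d$ and $d\leq k\leq n$, outputs a list of $k$-rich hyperplanes, each with all the points it contains, in time
$$\tO\left(\frac{n^d}{k^{d}}+\frac{n^{d-1}}{k^{d-2}}\right).$$
With high probability, every $k$-rich $\beta$-nondegenerate hyperplane is on the list.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
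\item Both theorems are optimal up to logarithmic factors, unconditionally, by Proposition~\ref{prop:lower}. Neither makes any assumption on the point set. The lists may also contain some rich hyperplanes that are degenerate.
\item For $d=3$ and $k=\sqrt n$, the bound \eqref{eq:GOR} is about $n^2$ and \eqref{eq:ransac} is $n^{3/2}$, while Theorem~\ref{thm:main} gives $\tO(n)$. For polynomially larger $k$ its running time is sublinear.
\end{enumerate}
\end{remark}

We do not know whether the advantages of the two theorems can be combined.

\begin{question}
Does Theorem~\ref{thm:main} hold with $\varepsilon=0$ when $k\leq\sqrt n$?
\end{question}

\subsubsection{Hyperplanes whose points are in general position}
Call a hyperplane $H$ \emph{simple} if any $d$ points of $H\cap P$ are affinely independent. This says nothing about the points outside $H$. For simple hyperplanes, the exponent in the second term of \eqref{eq:ET} can be roughly halved.

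\begin{theorem}\label{thm:simple}
Fix $d\geq 2$ and $\varepsilon\in(0,1)$. There is a randomized algorithm which, given $n$ points in $\R^d$ and $d\leq k\leq n$, outputs a list of hyperplanes in time
$$\tO\left(\frac{n^d}{k^{d+1}}+\left(\frac nk\right)^{\frac{d+1}{2}}\right).$$
With high probability, every simple $k$-rich hyperplane is on the list, and every hyperplane on the list is $(1-\varepsilon)k$-rich.
\end{theorem}

In terms of the fraction of inliers $\alpha=k/n$, the running time is $\tO(\alpha^{-(d+1)/2})$ as soon as $n\geq\alpha^{-(d+1)/2}$. For large $d$ this is close to the square root of \eqref{eq:ransac}.

\subsubsection{Application to the exact fitting problem}
To approximate the richest hyperplane we need neither nondegeneracy nor advance knowledge of $k$.

\begin{theorem}\label{thm:fit}
Fix $d\geq 3$ and $\varepsilon\in(0,1)$. Let $P$ be a set of $n\geq d$ points in $\R^d$, and let $k^*$ be the largest number of points of $P$ on a hyperplane. With high probability, a hyperplane containing at least $(1-\varepsilon)k^*$ points of $P$ can be found in time $\tO(E(n,k^*))$.
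\end{theorem}

A polynomial improvement of the second term of $E(n,k^*)$ here would give one for affine degeneracy testing in $\R^{d-1}$; see Remark~\ref{rmk:hard}. We have no lower bound that accounts for the first term in this theorem.

\subsection{Organization}
Proposition~\ref{prop:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:tools} collects the known results we use. The main algorithm is in Section~\ref{sec:core}. We deduce Theorems~\ref{thm:main}, \ref{thm:exact} and \ref{thm:simple} from it in Section~\ref{sec:list}, and Theorem~\ref{thm:fit} in Section~\ref{sec:fit}.

\section{Point sets with many rich hyperplanes}\label{sec:lower}
The examples are the familiar grids of Elekes \cite{Elekes} and cylinders over them; compare \cite{ET}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Write $[a]=\{1,\dots,a\}$. We will use the fact that a proper flat contains at most a $1/a$ fraction of a grid whose sides all have at least $a$ elements. Indeed, for some $i$ it meets each line parallel to the $i$-th axis at most once.

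For $e\geq 2$, let $\Gamma_e(a,b)=[a]^{e-1}\times[eab]\subset\R^e$. This set has $ea^eb$ points. Each of the $ab^e$ hyperplanes
$$x_e=y_0+y_1x_1+\dots+y_{e-1}x_{e-1},\qquad y_0\in[ab],\quad y_1,\dots,y_{e-1}\in[b],$$
meets it in an affine copy of $[a]^{e-1}$.

\medskip
\noindent\textbf{The second term:} Take $e=d-1$, $a=\lceil1/\beta\rceil$ and $b=\lfloor n/(ea^ek)\rfloor$. If $c$ is small, then $b\geq1$ and $k\geq a$. The set $\Gamma_e(a,b)\times[k]$ has at most $n$ points. The products of the above hyperplanes with $\R$ meet it in copies of $[a]^{d-2}\times[k]$. They are $k$-rich and $\beta$-nondegenerate, and there are $\Omega((n/k)^{d-1})$ of them.

\medskip
\noindent\textbf{The first term:} Take $a=\lceil k^{1/(d-1)}\rceil$, which is at least $1/\beta$ if $c$ is small, and $b=\lfloor n/(da^d)\rfloor$. If $b=0$ then $n=O(k^2)$, and the first term of $E(n,k)$ is at most a constant times the second. Otherwise $\Gamma_d(a,b)$ has at most $n$ points, and has at least
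$$ab^d=\Omega\left(n^d/a^{d^2-1}\right)=\Omega\left(n^d/k^{d+1}\right)$$
hyperplanes that are $k$-rich and $\beta$-nondegenerate.

We take the better of the two examples, and add points outside its chosen hyperplanes until there are exactly $n$.
\end{proof}

\section{Samples, partitions and rich flats}\label{sec:tools}
A \emph{$p$-sample} of $P$ contains each point independently with probability $p$. It can be drawn in time $\tO(1)$ per chosen point, by generating the geometrically distributed gaps between chosen indices with a binary search.

We will later run the main algorithm on a sample of the input. For this reason, in this section and the next, we fix a number $N\geq\max\{n,2\}$, and both $\tO(\cdot)$ and ``high probability'' refer to $N$. Let $\lambda$ be a sufficiently large constant times $\log N$.

\begin{lemma}\label{lem:sample}
Fix $\delta\in(0,1)$. Let $\mathcal A$ be a family of $N^{O(1)}$ subsets of $P$, let $m>0$, and let $S$ be a $p$-sample of $P$, where $p\geq\min\{1,\lambda/m\}$. With high probability,
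\begin{equation}\label{eq:sample}
\left|\frac{|A\cap S|}{p}-|A|\right|\leq\delta\max\{|A|,m\}\qquad\text{for all }A\in\mathcal A.
\end{equation}
\end{lemma}
\begin{proof}
We may assume $p<1$. By Chernoff's inequality, a given $A$ violates \eqref{eq:sample} with probability at most $2\exp(-\delta^2p\max\{|A|,m\}/3)\leq2\exp(-\delta^2\lambda/3)$. Take a union bound.
\end{proof}

We allow $\emptyset$ and $\R^d$ as flats. The set $P\cap F$ is determined by at most $d+1$ of its points, so the lemma applies to the family of all sets $P\cap(F\setminus F')$, where $F$ and $F'$ are flats.

A hyperplane \emph{splits} a set if it contains some, but not all, of the points of that set.

\begin{lemma}\label{lem:partition}
There is a number $L=\tO(1)$, $L\geq1$, with the following property. For every integer $1\leq s\leq n$, we can partition $P$ in time $\tO(n)$ into classes with sizes in $[s,2s)$, so that every hyperplane splits at most $L(n/s)^{1-1/d}$ classes.
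\end{lemma}
\begin{proof}
We use the partition theorem of Matou\v sek \cite{Mat} in the following form. If $2\leq s<n$ and $s\geq n^{1/3}$, then in time $O(n\log n)$ one can partition $P$ into classes with sizes in $[s,2s)$, each contained in a relatively open simplex, so that any hyperplane crosses $O((n/s)^{1-1/d})$ of the simplices. Here crossing means meeting without containing, and no general position is required. A hyperplane that splits a class crosses its simplex.

For $s=1$ the lemma is trivial. For $s\geq2$, put $s_j=s^{2^j}$, and let $J$ be the largest index with $s_J\leq n$. Partition $P$ with parameter $s_J$ (keeping one class if $s_J=n$). Then, for $j=J-1,\dots,0$, partition each current class with parameter $s_j$. This is allowed because the class has more than $s_j$ and fewer than $2s_j^2\leq s_j^3$ points. A hyperplane can split a class only if it splits its parent. So step $j$ multiplies the bound on the number of split classes by $O((s_{j+1}/s_j)^{1-1/d})$. There are $O(\log\log n)$ steps, so the product of the implicit constants is $\log^{O(1)}n$.
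\end{proof}

\begin{lemma}\label{lem:ET}
There is $\beta_0=\beta_0(d)\in(0,1)$ such that for every finite $C\subset\R^d$, every $1\leq j\leq d-1$ and every $a\geq2$, the number of $j$-flats that are $a$-rich and $\beta_0$-nondegenerate with respect to $C$ is
$$O\left(\frac{|C|^{j+1}}{a^{j+2}}+\frac{|C|^j}{a^j}\right).$$
\end{lemma}
\begin{proof}
These flats are spanned by points of $C$, so there are finitely many of them. A generic projection to $\R^{j+1}$ is injective on every flat of dimension at most $j+1$ spanned by $C$. It therefore takes our flats to distinct hyperplanes, and it creates no new incidences. Apply the Szemer\'edi--Trotter theorem if $j=1$, and the Elekes--T\'oth bound \eqref{eq:ET} in dimension $j+1$ otherwise.
\end{proof}

\section{Estimating the richness of all hyperplanes at once}\label{sec:core}
Say that a hyperplane $H$ is \emph{$r$-robust} if every flat $F\subsetneq H$ misses at least $r$ points of $H\cap P$. The algorithm of this section computes a nonnegative function $\hw$ on the set of all hyperplanes, given by the list of its nonzero values.

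\begin{prop}\label{prop:core}
Fix $\delta\in(0,1)$. Let $1\leq k\leq2n$ be a real number, and put $t=n/k$. If $d\geq3$, then in time $\tO(n+t^d/k+t^{d-1})$ we can compute a function $\hw$ which with high probability satisfies
\begin{align}
\hw(H)&\leq w(H)+\delta\max\{w(H),k\}&&\text{for every hyperplane }H,\label{eq:up}\\
\hw(H)&\geq w(H)-2\delta\max\{w(H),k\}&&\text{for every $\delta k$-robust hyperplane }H.\label{eq:low}
\end{align}
If $d\geq2$ and \eqref{eq:low} is required only when $H$ is also simple, then time $\tO(n+t^d/k)$ suffices.
\end{prop}

We outline the proof first, ignoring logarithms. We choose about $t$ random \emph{pivots} from $P$. Each pivot $q$ proposes a list of hyperplanes through $q$, and $\hw(H)$ is proportional to the number of pivots that propose $H$.

A pivot looks only at points in its own class of a partition. If there are $r$ classes, a hyperplane $H$ with $k$ points splits only about $r^{1-1/d}$ of them. So the class of a typical $q\in H$ contains at least about $m=k/r^{1-1/d}$ points of $H$, and a sample of $u=t/r^{1/d}$ points from that class is enough to find some of them. If these sample points span $H$ and $m$ is bounded, trying all $(d-1)$-tuples costs only $u^{d-1}\approx t^{d-1}/k$.

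The difficulty is that the points of $H$ in one class may lie on a smaller flat, even though $H$ is nondegenerate. We therefore use all class sizes, and consider a size at which the sample begins to span $H$. Just below that size, $H$ contains a proper subflat with about $m$ points of the class. Such flats can be listed cheaply, and by Lemma~\ref{lem:ET} they are rare. Requiring the tuple to span one of them reduces the cost from $u^{d-1}$ to $u^{d-1}/m+u^{d-2}$. Since $u^{d-1}/m=t^{d-1}/k$ for every $r$, it does not matter at which size the change happens.

Several of these ingredients have a history. Sampling nearby points is used as a heuristic in NAPSAC \cite{NAPSAC}, and with growing neighborhoods in \cite{PNAPSAC}; there nearness is Euclidean, and inliers are assumed to cluster. Counting tuples within the cells of a partition is a standard way to prove incidence bounds, as in \cite{SolTar}. Passing from a degenerate object to a rich nondegenerate one inside it, which is then counted in a lower dimension, is done for flats in \cite{AS} and for spheres in \cite{Do}.

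\begin{proof}[Proof of Proposition~\ref{prop:core}]
A \emph{scale} is a power of two $s$ with $1\leq s\leq n$. Let $s^*$ be the largest scale, and let $\ell$ be the number of scales. For each scale, compute the partition of Lemma~\ref{lem:partition}, and let $C_s(q)$ be the class containing $q$. Note that $C_1(q)=\{q\}$ and $C_{s^*}(q)=P$. Put
$$\gamma=\frac{\delta}{\ell L},\qquad m_s=\min\left\{s,\ \gamma k\left(\frac sn\right)^{1-\frac1d}\right\},\qquad u_s=\frac{s}{m_s}=\max\left\{1,\ \frac t\gamma\left(\frac sn\right)^{\frac1d}\right\}.$$
Checking the two cases of the minimum gives
\begin{equation}\label{eq:scales}
u_{2s}\leq2u_s,\qquad u_s=\tO(t),\qquad \frac{u_s^{d-1}}{m_s}\leq1+\frac{t^{d-1}}{\gamma^dk}=\tO\left(1+\frac{t^{d-1}}{k}\right).
\end{equation}
Call the scale $s$ \emph{small} if $m_s\leq8d\beta_0^{-d}$, and \emph{large} otherwise.

For each scale, draw a $p_s$-sample $S_s$ of $P$ with $p_s=\min\{1,\lambda/m_s\}$, and let $T_s(q)=C_s(q)\cap S_s$. We store these sets once per class. All of this takes time $\tO(n)$.

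Let $\mathcal E$ be the event that, for every scale $s$, the sample $S_s$ satisfies \eqref{eq:sample} with $m=m_s$ and with $1/8$ in place of $\delta$, for all sets $A=C_s(q)\cap(F\setminus F')$, where $q\in P$ and $F,F'$ are flats. This event has high probability. It implies that for all such $s$, $q$ and $A$:
\begin{enumerate}[(a)]
\item $|T_s(q)|\leq3\lambda u_s$;
\item if $A\cap S_s=\emptyset$, then $|A|\leq m_s/8$;
\item if $|A|\geq7m_s/8$, then $|A\cap S_s|\geq p_sm_s/2$;
\item if $|A\cap S_s|\geq p_sm_s/2$, then $|A|\geq m_s/4$.
\end{enumerate}
We assume $\mathcal E$ from now on.

\medskip
\noindent\textbf{The list proposed by a point:} Let $q\in P$, let $s<s^*$ be a scale, and put $T=T_s(q)\cup T_{2s}(q)$. A flat is \emph{spanned by $q$ and $T$} if it is the affine hull of $q$ and some points of $T$. We define a set $\cL_s(q)$ of hyperplanes through $q$ as follows.
\begin{itemize}
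\item If $s$ is small, $\cL_s(q)$ consists of all hyperplanes spanned by $q$ and $T$.
\item If $s$ is large, call a $(d-2)$-flat $G$ \emph{promising} for $q$ if it is spanned by $q$ and $T$ and contains at least $p_sm_s/2$ points of $T_s(q)$. Then $\cL_s(q)$ consists of the hyperplanes $\aff(G\cup\{x\})$, where $G$ is promising and $x\in T\setminus G$.
\end{itemize}
Let $\cL(q)$ be the union of the sets $\cL_s(q)$. In the version for simple hyperplanes, take the union over the small scales only.

\medskip
\noindent\textbf{Most points of a robust hyperplane propose it:} Call $q\in H\cap P$ \emph{good} for $H$ if $|C_s(q)\cap H|\geq m_s$ at every scale $s$. This notion depends on $H$ only through $H\cap P$, and does not depend on the samples.

If the condition fails at scale $s$, then $H$ splits $C_s(q)$, because $m_s\leq s\leq|C_s(q)|$. So it fails at that scale for at most $L(n/s)^{1-1/d}m_s\leq\delta k/\ell$ points. Hence
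\begin{equation}\label{eq:good}
\text{at least $w(H)-\delta k$ points are good for $H$.}
\end{equation}

\begin{claim}\label{cl:propose}
If $H$ is $\delta k$-robust and $q$ is good for $H$, then $H\in\cL_s(q)$ for some scale $s<s^*$. If $H$ is also simple, this scale is small.
\end{claim}
\begin{proof}
For each scale $s$, let
$$F_s=\aff\big(\{q\}\cup(T_s(q)\cap H)\big)\subseteq H.$$
The set $C_s(q)\cap(H\setminus F_s)$ is disjoint from $S_s$, so by (b) it has at most $m_s/8$ points. At the scale $s^*$, this says that $F_{s^*}$ misses fewer than $\delta k$ points of $H\cap P$. Thus $F_{s^*}=H$. On the other hand $F_1=\{q\}\neq H$. So there is a scale $s<s^*$ with
$$F_s\neq H\qquad\text{and}\qquad F_{2s}=H.$$
If $s$ is small, then $H\in\cL_s(q)$, since $H$ is spanned by $q$ and $T_{2s}(q)$.

Suppose that $s$ is large. As $q$ is good, $|C_s(q)\cap F_s|\geq7m_s/8>d$. In particular $H$ is not simple. Starting from $F_s$, add points of $T_{2s}(q)\cap H$ one at a time, each raising the dimension. Since $q\in F_s$ and $F_{2s}=H$, this process reaches $H$. Let $x$ be the last point added, and let $G\supseteq F_s$ be the flat just before it was added. Then $G$ is a $(d-2)$-flat spanned by $q$ and $T$. By (c), applied to $C_s(q)\cap G$, it is promising. Hence $H=\aff(G\cup\{x\})\in\cL_s(q)$.
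\end{proof}

\noindent\textbf{There are few promising flats:} Let $\nu_s(q)$ be the number of promising flats for $q$ at a large scale $s<s^*$. A single point can have many of them, but we only need the average.

\begin{claim}\label{cl:few}
For every class $C$ at a large scale $s<s^*$,
$$\frac1{|C|}\sum_{q\in C}\nu_s(q)=\tO\left(\frac{u_s^{d-2}}{m_s}+u_s^{d-3}\right).$$
\end{claim}
\begin{proof}
Write $m=m_s$ and $u=u_s$, so that $um\leq|C|<2um$. Put $a=\beta_0^dm/4$, which is at least $2$. For $1\leq j\leq d-2$, let $\cF_j$ be the set of $j$-flats that are $a$-rich and $\beta_0$-nondegenerate with respect to $C$. By Lemma~\ref{lem:ET},
\begin{equation}\label{eq:flats}
|\cF_j|=O\left(\frac{u^{j+1}}m+u^j\right).
\end{equation}
Let $f_j(q)$ be the number of flats of $\cF_j$ through $q$. Group the flats according to the interval $[2^ia,2^{i+1}a)$ that contains their number of points of $C$, and apply Lemma~\ref{lem:ET} to each of the $O(\log N)$ groups. This gives
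\begin{equation}\label{eq:through}
\frac1{|C|}\sum_{q\in C}f_j(q)=O\left(\sum_i\left(\frac{|C|^{j}}{(2^ia)^{j+1}}+\frac{|C|^{j-1}}{(2^ia)^{j-1}}\right)\right)=\tO\left(\frac{u^j}m+u^{j-1}\right).
\end{equation}

Now let $G$ be promising for $q\in C$. By (d), it contains at least $m/4$ points of $C$. Start from $G$, and as long as the current flat has a proper subflat with more than a $\beta_0$ fraction of its points of $C$, pass to that subflat. There are fewer than $d$ steps, so every flat we visit contains at least $a\geq2$ points of $C$. The process therefore ends at a flat $F\in\cF_j$, for some $1\leq j\leq d-2$.

Recall that $G$ is spanned by $q$ and $T$. If $q\in F$, then $G$ is the affine hull of $F$ and $d-2-j$ points of $T$. If $q\notin F$, then $j\leq d-3$, and $G$ is the affine hull of $F$, $q$ and $d-3-j$ points of $T$. By (a) and \eqref{eq:scales} we have $|T|\leq9\lambda u$, so
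$$\nu_s(q)\leq\sum_{j=1}^{d-2}f_j(q)(9\lambda u)^{d-2-j}+\sum_{j=1}^{d-3}|\cF_j|(9\lambda u)^{d-3-j}.$$
Averaging over $q\in C$ and using \eqref{eq:flats} and \eqref{eq:through} proves the claim.
\end{proof}

\noindent\textbf{The cost of computing a list:} At a small scale we try all $(d-1)$-tuples from $T$. Since $m_s=O(1)$, this takes time $\tO(u_s^{d-1})=\tO(u_s^{d-1}/m_s)$.

At a large scale, go through all choices of $d-3$ points of $T$ which together with $q$ span a $(d-3)$-flat $D$. (For $d=3$ the only choice is $D=\{q\}$.) Sort the points $x\in T\setminus D$ by the flat $\aff(D\cup\{x\})$, and count the points of $T_s(q)$ in $D$ and in each group. This produces every $(d-2)$-flat spanned by $q$ and $T$, with its number of points of $T_s(q)$. We keep the promising flats and remove repetitions. So far the time is $\tO(u_s^{d-2})$. Extending each promising flat by each point of $T$ takes further time $\tO(u_s\nu_s(q))$.

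By Claim~\ref{cl:few} and \eqref{eq:scales}, the time to compute $\cL(q)$, averaged over $q\in P$, is
\begin{equation}\label{eq:cost}
\sum_s\tO\left(\frac{u_s^{d-1}}{m_s}+u_s^{d-2}\right)=\tO\left(\frac{t^{d-1}}k+t^{d-2}\right).
\end{equation}
If only small scales are used, it is $\tO(1+t^{d-1}/k)$.

\medskip
\noindent\textbf{The estimate:} Let $Q$ be a $p$-sample of $P$ with $p=\min\{1,\lambda/k\}$, independent of the samples $S_s$. Compute $\cL(q)$ for every $q\in Q$, and by sorting compute
$$\hw(H)=\frac1p\,\big|\{q\in Q: H\in\cL(q)\}\big|.$$
With high probability, $Q$ satisfies \eqref{eq:sample} with $m=k$ for all the sets $H\cap P$ and all the sets $\{q: q\text{ is good for }H\}$. A point proposes only hyperplanes through itself, so $\hw(H)\leq|H\cap Q|/p$. This gives \eqref{eq:up}. If $H$ is $\delta k$-robust (and simple, in the second version), then by Claim~\ref{cl:propose} every point of $Q$ that is good for $H$ proposes $H$. Together with \eqref{eq:good}, this gives \eqref{eq:low}.

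For any samples $S_s$ satisfying $\mathcal E$, the expected time spent on the pivots is at most $pn\leq\lambda t$ times the average cost of a list. By \eqref{eq:cost} this is $\tO(t^d/k+t^{d-1})$. In the second version it is $\tO(t+t^d/k)$, and $t\leq n$.

To make the time bound hold always, stop a run when it exceeds twice the bound on its expected time. Make $O(\log N)$ independent runs, and return the result of the first that finishes. With high probability the sampling events hold in all the runs, and by Markov's inequality, with high probability some run finishes.
\end{proof}

\section{Listing rich hyperplanes}\label{sec:list}
From now on $N=n$. We first remove the term $n$ from Proposition~\ref{prop:core} by thinning the input at random. A similar thinning is used in the plane in \cite{CHKX}. We must keep many more than $\log n$ points on each rich hyperplane, since our saving over \eqref{eq:ransac} is proportional to their number.

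\begin{prop}\label{prop:thin}
Fix $\delta\in(0,1)$. Let $1\leq k\leq n$ and $t=n/k$. If $d\geq3$, then in time $\tO(E(n,k))$ we can compute a function $\hw$ which with high probability satisfies
\begin{align}
\hw(H)&\leq w(H)+\delta\max\{w(H),k\}&&\text{for every hyperplane }H,\label{eq:up2}\\
\hw(H)&\geq w(H)-\delta\max\{w(H),k\}&&\text{for every $\delta k$-robust hyperplane }H.\label{eq:low2}
\end{align}
If $d\geq2$ and \eqref{eq:low2} is required only when $H$ is also simple, then time $\tO(t^d/k+t^{(d+1)/2})$ suffices.
\end{prop}
\begin{proof}
Put $\eta=\delta/8$, $K=\min\{k,\lambda t^{(d-1)/2}\}$ and $p=K/k$. Then $p\geq\min\{1,\lambda/k\}$. Let $P'$ be a $p$-sample of $P$. With high probability it satisfies \eqref{eq:sample}, with $m=k$ and with $\eta$ in place of $\delta$, for all sets $P\cap(F\setminus F')$. In that case $tK/2\leq|P'|\leq2tK$; we give up if these inequalities fail.

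Suppose that $H$ is $\delta k$-robust and $F\subsetneq H$. The set $A=P\cap(H\setminus F)$ has at least $\delta k$ points, so
$$|A\cap P'|\geq p\left(|A|-\eta\max\{|A|,k\}\right)\geq\eta K.$$
Thus $H$ is $\eta K$-robust with respect to $P'$. A simple hyperplane remains simple.

Apply Proposition~\ref{prop:core} to $P'$ with parameters $K$ and $\eta$, and divide the result by $p$ to obtain $\hw$. Let $M=\max\{w(H),k\}$. The number $|H\cap P'|/p$ is within $\eta M$ of $w(H)$, and $\max\{|H\cap P'|,K\}\leq2pM$. So \eqref{eq:up} gives $\hw(H)\leq w(H)+3\eta M$, and \eqref{eq:low} gives $\hw(H)\geq w(H)-5\eta M$. These imply \eqref{eq:up2} and \eqref{eq:low2}.

Finally,
$$tK+\frac{t^d}K=\tO\left(\frac{t^d}k+t^{\frac{d+1}2}\right).$$
This is the running time of the second version. The first version takes $\tO(t^{d-1})$ more. When $d\geq3$ we have $(d+1)/2\leq d-1$, so its total is $\tO(t^d/k+t^{d-1})=\tO(E(n,k))$.
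\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Proposition~\ref{prop:thin} with $\delta=\min\{\varepsilon/2,1-\beta\}$, and output the hyperplanes with $\hw(H)\geq(1-\delta)k$. A $k$-rich $\beta$-nondegenerate hyperplane is $(1-\beta)k$-robust, so it is output by \eqref{eq:low2}. A hyperplane with $w(H)<(1-2\delta)k$ is not output, by \eqref{eq:up2}.
\end{proof}

For Theorem~\ref{thm:exact} we check the list against the whole point set, as is done in \cite{CHKX}. This uses Chazelle's algorithm for Hopcroft's problem \cite{Chaz}. Since it is often stated only for detecting an incidence, we recall why it also counts and reports them.

\begin{lemma}\label{lem:hopcroft}
Given $n$ points and $h\leq n^{O(1)}$ hyperplanes in $\R^d$, we can count the points on every hyperplane in time $\tO((nh)^{d/(d+1)}+n+h)$. We can list all $I$ incidences in further time $O(I)$.
\end{lemma}
\begin{proof}
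It suffices to partition the incidence graph into complete bipartite graphs, given by their vertex sets, within the first time bound.

For $\rho\geq1$, the hierarchical cutting of \cite{Chaz} is a tree of closed, possibly unbounded simplices, in which the root is $\R^d$ and the children of each node subdivide it. It has bounded degree, depth $O(\log2\rho)$ and $O(\rho^d)$ leaves, and the interior of each leaf meets at most $h/\rho$ hyperplanes. The tree, with the list of hyperplanes meeting the interior of each node, is computed in time $O(h\rho^{d-1})$.

Send each point $x$ down the tree to one leaf containing it. A hyperplane through $x$ either meets the interior of that leaf, or there is a first simplex $\sigma$ on the path whose interior it misses. In the second case it contains the face of $\sigma$ that has $x$ in its relative interior. So the incidences of the second kind form one complete bipartite graph for each face of each node, and we find these graphs by scanning the list of the parent node.

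With $\rho=2h$ all incidences are of the second kind, and the time is $\tO(h^d+n)$. By duality, time $\tO(n^d+h)$ is also possible. This proves the lemma unless $h^{1/d}\leq n\leq h^d$. In that range take $\rho=(n^d/h)^{1/(d^2-1)}$. Divide the points into $O(\rho^d)$ groups of size $O(n/\rho^d)$, each within one leaf, and apply the dual algorithm to each group and the hyperplanes meeting the interior of its leaf. Since $(n/\rho^d)^d=h/\rho$, the total time is $\tO(n+h\rho^{d-1})=\tO(n+(nh)^{d/(d+1)})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
For each $\kappa=k,2k,4k,\dots$ up to $n$, run the algorithm of Theorem~\ref{thm:main} with threshold $\kappa$ and $\varepsilon=1/2$. It returns $h=\tO(E(n,\kappa))$ hyperplanes. Use Lemma~\ref{lem:hopcroft} to count their points, keep those with $\kappa\leq w(H)<2\kappa$, and use the lemma again to list the points on the ones we keep. Every hyperplane we keep is $k$-rich. With high probability, every $k$-rich $\beta$-nondegenerate hyperplane is kept for one value of $\kappa$.

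There are at most $2\kappa h$ incidences to list. Moreover,
$$(nh)^{\frac d{d+1}}=\left(\frac n\kappa\cdot\kappa h\right)^{\frac d{d+1}}\leq\max\left\{\left(\frac n\kappa\right)^d,\ \kappa h\right\}.$$
Both $n$ and $(n/\kappa)^d$ are at most $\kappa E(n,\kappa)=n^d/\kappa^d+n^{d-1}/\kappa^{d-2}$. So the time for one value of $\kappa$ is $\tO(\kappa E(n,\kappa))$, and this is largest for $\kappa=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
A proper subflat of a simple hyperplane contains at most $d-1$ points of $P$. Since $k-(d-1)\geq k/d$, a simple $k$-rich hyperplane is $(k/d)$-robust. Use the second version of Proposition~\ref{prop:thin} with $\delta=\min\{\varepsilon/2,1/d\}$, and output the hyperplanes with $\hw(H)\geq(1-\delta)k$, as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Application to the exact fitting problem}\label{sec:fit}
If a richest hyperplane is robust, Proposition~\ref{prop:thin} finds it. If it is not, almost all its points lie on a flat of dimension at most $d-2$, and plain sampling finds that flat within the second term of \eqref{eq:ET}.

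\begin{proof}[Proof of Theorem~\ref{thm:fit}]
Let $\delta=\varepsilon/4$. The algorithm works in rounds, with $k=n,\lceil n/2\rceil,\lceil n/4\rceil,\dots,1$. Each round produces \emph{candidates} $(H,v)$, consisting of a hyperplane and a number, of two kinds.

The first kind are the pairs $(H,\hw(H))$ listed by Proposition~\ref{prop:thin}. For the second kind, draw a $p$-sample $S$ with $p=\min\{1,\lambda/k\}$. With high probability it satisfies \eqref{eq:sample} with $m=k$ for all sets $P\cap F$, and then $|S|=\tO(n/k)$. For every flat $F$ of dimension at most $d-2$ spanned by points of $S$, choose any hyperplane $H\supset F$ and form the candidate $(H,|F\cap S|/p)$. These flats and their counts are found in time $\tO(|S|^{d-1})$, by fixing all but one of the spanning points and sorting the rest, as in Section~\ref{sec:core}. So a round takes time $\tO(E(n,k))$.

Let $(H,v)$ be a candidate of the round with the largest $v$. If $v\geq2k$ or $k=1$, we return $H$. Otherwise we go on to the next round. We assume that the sampling events hold in all rounds.

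\medskip
\noindent\textbf{Two bounds on $v$:} By \eqref{eq:up2} and \eqref{eq:sample}, every candidate satisfies
\begin{equation}\label{eq:vup}
v\leq w(H)+\delta\max\{w(H),k\}.
\end{equation}
Suppose that $k\leq k^*$, and let $H^*$ be a hyperplane with $k^*$ points. If $H^*$ is $\delta k$-robust, then $\hw(H^*)\geq(1-\delta)k^*$. Otherwise some flat $F\subsetneq H^*$ has more than $(1-\delta)k^*$ points, so $|F\cap S|/p\geq(1-2\delta)k^*$, and $\aff(F\cap S)$ gives a candidate with this value. In both cases the best candidate has
\begin{equation}\label{eq:vlow}
v\geq(1-2\delta)k^*.
\end{equation}

\noindent\textbf{The last round:} When the algorithm stops we have $k\leq k^*$. This is clear if $k=1$, and if $v\geq2k$ then \eqref{eq:vup} forces $w(H)\geq k$. So \eqref{eq:vup} and \eqref{eq:vlow} give
$$w(H)\geq v-\delta k^*\geq(1-3\delta)k^*\geq(1-\varepsilon)k^*.$$
Since $\delta\leq1/4$, inequality \eqref{eq:vlow} also shows that the algorithm stops in any round with $k\leq k^*/4$. Hence every round has $k\geq k^*/8$, and the total time is $\tO(E(n,k^*))$.
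\end{proof}

\begin{remark}\label{rmk:hard}
The affine degeneracy problem in $\R^{d-1}$ asks whether a set $X$ of $r\geq d$ points has $d$ points on a hyperplane. The classical algorithm takes time $O(r^{d-1})$, and its optimality has been used as a hypothesis for lower bounds in robust regression \cite{EHM}.

Given $X$, let $P=X\times[r]\subset\R^d$. Any entry of this array of $n=r^2$ points can be produced in constant time. A hyperplane that is not parallel to the last axis contains at most $r$ points of $P$. So $k^*=(d-1)r$ if $X$ is nondegenerate, and $k^*\geq dr$ otherwise. For $\varepsilon<1/d$, a hyperplane with $(1-\varepsilon)k^*$ points distinguishes the two cases in further time $O(r)$. Here $k^*\geq\sqrt n$, so the second term of $E(n,k^*)$ dominates, and $n/k^*\leq r$. Replacing that term in Theorem~\ref{thm:fit} by $(n/k^*)^{d-1-c}$ for all inputs with $k^*\geq\sqrt n$ and with $E(n,k^*)$ reduced accordingly, where $0<c<1$, would thus solve affine degeneracy in time $\tO(r^{d-1-c})$. The same holds if the first term is left unchanged: use $P=X\times[r^2]$ instead, for which that term is $O(r^{d-2})$.
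\end{remark}

\end{document}
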